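\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\concept}[1]{\textbf{#1}}
\newcommand{\RRA}{\mathsf{RRA}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\rp}{\mathbin{;}}
\newcommand{\ar}[1]{\mathsf{#1}}
\newcommand{\ba}[1]{\breve{\mathsf{#1}}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\lto}{\rightsquigarrow}

\begin{document}

\title[Iterated completions]{Iterated completions of representable relation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variety generated by the completions of representable relation algebras is not closed under completions. If completions are added repeatedly, the variety grows at every recursive ordinal and stops growing exactly at the Church--Kleene ordinal. The least variety that contains the representable relation algebras and is closed under completions has a $\Sigma^1_1$-complete equational theory.
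\end{abstract}

\maketitle

\section{\bf Introduction}

By a theorem of Monk~\cite{Monk}, every relation algebra is a dense subalgebra of an essentially unique complete relation algebra, its \concept{completion}. Hodkinson~\cite{Hod97} discovered that the variety $\RRA$ of representable relation algebras is not closed under completions. Maddux~\cite{Mad18} then asked which algebras, and which variety, one obtains by completing the members of $\RRA$. He showed that all finite Monk algebras with at least six colors occur as subalgebras of such completions.

For a variety $\W$ of relation algebras, let $\W^+$ be the variety generated by the completions of its members. Put
\[
\V_0=\RRA,\qquad \V_{\alpha+1}=\V_\alpha^+,\qquad
\V_\alpha=\mathbf{HSP}\bigcup_{\gamma<\alpha}\V_\gamma\quad\text{for limit }\alpha .
\]
This chain is eventually constant. Its final value $\V_\infty$ is the least variety that contains $\RRA$ and is closed under completions. Hodkinson's theorem says that $\V_0\neq\V_1$, and Maddux's variety is $\V_1$.

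Andr\'eka-N\'emeti~\cite{AN} proved that $\V_1$ does not contain every relation algebra, and Hodkinson~\cite{Hod20} proved that $\V_1$ is not finitely axiomatizable. Both proofs use finite non-representable algebras that have no infinite simple extensions, the first of which were found by Frias-Maddux~\cite{FM}. Such algebras lie outside every $\V_\alpha$, so they cannot separate two members of the chain. This leaves the following problem.

\begin{problem}\label{prob}
Is $\V_1$ closed under completions? If not, how long is the chain? Is there an effective axiomatization of $\V_\infty$?
\end{problem}

Theorem~\ref{main} answers all three questions. We have $\V_\alpha\neq\V_{\alpha+1}$ if and only if $\alpha<\ck$, where $\ck$ is the least non-recursive ordinal. The equational theory of $\V_\infty$ is $\Sigma^1_1$-complete, whereas that of $\RRA$ is recursively enumerable. Hence no effective preservation theorem, such as the one for Sahlqvist equations~\cite{GV}, can account for all the laws of binary relations that survive repeated completion. Even the inequality $\V_1\neq\V_2$ appears to be new.

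Here is the plan. Given a recursive linear order of ``levels'', we write down for each level $s$ a finite system $\Sigma_s$ of equations and negated equations. It says that the levels below $s$ have been properly $2$-colored. A coloring of the first level prevents certain atoms from being split in any simple extension, so these atoms belong to every dense subalgebra. With their help, a dense subalgebra can rebuild the colorings of shorter initial segments. Thus one completion can advance the coloring only a little, and no number of completions can advance it across an ill-founded segment. On the other hand, we construct algebras in which each completion does advance it.

Several ingredients come from earlier work. Splitting is due to Andr\'eka-Maddux-N\'emeti~\cite{AMN}. Lemma~\ref{cover} is a relative of the blow-up-and-blur method of Andr\'eka-N\'emeti-Sayed~Ahmed~\cite{ANS} and of the thinning of cycles in~\cite{Mad18}. Hirsch-Hodkinson~\cite{HHsr} used graph colorings that appear only in the completion. Our blank atoms play the part of the white atoms in their rainbow algebras~\cite{HH}. The use of unsplittable elements against density comes from~\cite{AN}. For the coding of counter machines by modal formulas see~\cite{CZ}.

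We use the following standard facts about relation algebras; see~\cite{HH,Mad06}. They satisfy
\begin{equation}\label{mod}
(x\rp y)\cdot z\leq x\rp\bigl(y\cdot(\breve x\rp z)\bigr),\qquad
(x\rp y)\cdot z\leq \bigl(x\cdot(z\rp\breve y)\bigr)\rp y .
\end{equation}
A non-trivial relation algebra is simple iff $1\rp x\rp1=1$ for all $x\neq0$. Every relation algebra is a subdirect product of simple ones. From a quantifier-free formula one can compute a \concept{characteristic term}, whose value in a simple algebra is $1$ where the formula holds and $0$ elsewhere.

\section{\bf Towers}

Fix a recursive linear order $\prec$ on $\omega$, with least element $0$, in which every $v$ has an immediate successor $v^+$ that is computable from $v$. Its elements are called \concept{levels}. The expression $v+1$ keeps its arithmetical meaning. Subscripts $\delta,\varepsilon$ range over $\mathbb Z_2$.

\begin{definition}
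A \concept{tower} is a countable set $I$ with a map $\iota\mapsto|\iota|$ onto the levels, a level-preserving map $\sigma:I\to I$ whose square is the identity, and two ternary relations $\NN,\JJ$, satisfying (T1) and (T2). A point is \concept{fixed} if $\sigma$ fixes it.
\begin{enumerate}
\item[(T1)] If $(\iota,\iota',\kappa)\in\NN$, then $|\iota|=|\iota'|$, $|\kappa|=|\iota|^+$, and either $\iota'\in\{\iota,\sigma\iota\}$ or $\kappa$ is fixed. The relation $\NN$ is closed under applying $\sigma$ to any one coordinate. Every pair $\iota,\iota'$ of equal level occurs in a triple $(\iota,\iota',\kappa)\in\NN$.
\item[(T2)] If $(\iota,\iota',\kappa)\in\JJ$, then $0\prec|\kappa|\prec|\iota|=|\iota'|$. The relation $\JJ$ is closed under applying $\sigma$ to any two coordinates. If $0\prec|\kappa|\prec v$, then there is a triple $(\iota,\iota',\kappa)\in\JJ$ with $|\iota|=v$.
\end{enumerate}
A \concept{morphism} of towers is a surjection that preserves levels, $\sigma$, $\NN$ and $\JJ$, and has two lifting properties. A triple in $\NN$ can be lifted with prescribed preimages of its third coordinate and of either one of the other two. A triple in $\JJ$ can be lifted with a prescribed preimage of any one coordinate.
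\end{definition}

By (T1), if level $v^+$ has no fixed points then level $v$ is a single orbit of $\sigma$. The purpose of $\JJ$ is to let a coloring of one level define colorings of all lower levels.

\begin{definition}
A tower is a \concept{$t$-tower} if
\begin{enumerate}
\item[(i)] level $0$ is a single point, and each level $v$ with $0\prec v\preceq t$ is a two-element orbit $\{v_0,v_1\}$,
\item[(ii)] for $v\preceq t$, the triples of $\JJ$ whose first coordinate has level $v$ are exactly the triples $(v_\delta,v_\varepsilon,w_{\delta+\varepsilon})$ with $0\prec w\prec v$,
\item[(iii)] whenever $|\iota|=|\iota'|\succeq t$, there is a fixed $\kappa$ with $(\iota,\iota',\kappa)\in\NN$.
\end{enumerate}
\end{definition}

A $t$-tower exists for every $t$. Put one point on each level above $t$, and include all triples with the appropriate levels, subject to (ii).

\begin{lemma}\label{cover}
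Assume $0\prec t$ and $I$ is a $t$-tower. Then there is a tower $\widetilde I$ with a morphism onto $I$, and there is a family of morphisms from $\widetilde I$ onto $t'$-towers, for various $t'\prec t$, with the following properties. The kernels of these morphisms are directed downward, and every point of $\widetilde I$ is alone in its class under one of them.
\end{lemma}

\begin{proof}
Leave the levels below $t$ unchanged. Replace each $\iota$ of level $\succeq t$ by the pairs $(\iota,h)$, where the \concept{tag} $h$ is any finite set of levels, and put $\sigma(\iota,h)=(\sigma\iota,h)$.

A triple $(\iota,\iota',\kappa)$ of points of $\widetilde I$ lying over a triple of $\NN$ belongs to $\widetilde\NN$ if $\iota'\in\{\iota,\sigma\iota\}$ or $\kappa$ is fixed. This does not depend on the tag of $\kappa$. A triple lying over a triple of $\JJ$ belongs to $\widetilde\JJ$ if
\begin{enumerate}
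\item[(a)] $|\iota|\prec t$, or
\item[(b)] $|\kappa|\prec t\preceq|\iota|$ and the tags of $\iota,\iota'$ have symmetric difference $\{|\kappa|\}$, or
\item[(c)] $t\preceq|\kappa|$ and the three tags are equal.
\end{enumerate}
Every pair of equal level occurs in $\widetilde\NN$, by (i) below $t$ and by (iii) elsewhere. A triple of $\NN$ is lifted by giving its first two coordinates the same tag, if they need one. A triple of $\JJ$ is lifted by solving (b) or (c) for the missing tags. So $\widetilde I$ is a tower, and deleting tags is a morphism onto $I$.

Let $t'\prec t$, and let $X$ consist of all levels $\preceq t'$ and finitely many levels $\succeq t$. Call a point \concept{blurred} if its level is strictly between $t'$ and $t$, or if it has a tag that is not a subset of $X$. Identify each blurred point $\iota$ with $\sigma\iota$, and take the images of $\widetilde\NN$ and $\widetilde\JJ$. The result is a tower. It is a $t'$-tower, because the third coordinate of a triple in $\widetilde\NN$, if its level is above $t'$, either is blurred or becomes blurred when its tag is changed.

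No triple of $\widetilde\JJ$ has exactly one blurred coordinate. In case (a), either nothing is blurred or both $\iota$ and $\iota'$ are. In case (b) with $|\kappa|\preceq t'$, the point $\kappa$ is not blurred, and $\iota$ is blurred iff $\iota'$ is. In case (b) with $t'\prec|\kappa|$, the point $\kappa$ is blurred, and so is at least one of $\iota,\iota'$. Case (c) is clear. Hence a triple of $\widetilde\JJ$ can be changed at any blurred coordinate without changing its image. The same is true of $\widetilde\NN$ by (T1). Therefore the quotient map is a morphism.

The sets $X$ are directed upward, a larger $X$ blurs fewer points, and each point is unblurred for some $X$.
\end{proof}

\section{\bf A frame from a tower}

Next we turn a tower $I$ into a many-sorted structure $Z(I)$, its \concept{frame}. The frame has finitely many sorts, finitely many binary relations, called \concept{arrows}, and finitely many distinguished subsets, called \concept{predicates}. This signature depends on $\prec$ but not on $I$. Every sort has a \concept{height} in $\mathbb Z_5$, and every arrow leads from one sort to a sort of the next height. Every sort is a predicate, and every predicate is contained in a sort.

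We begin with the following points. In the second and third lines $|\kappa|=|\iota|^+$.
\[
\begin{array}{lll}
\text{sorts}&\text{heights}&\text{points}\\\hline
A,\ C,\ B&0,\ 1,\ 2&A(\iota),\ C(\iota),\ B(\iota)\\
H,\ K&4,\ 0&H(\iota,\kappa),\ K(\iota,\kappa)\\
M&0&M_0(\iota,\kappa),\ M_1(\iota,\kappa),\ M_*(\kappa)\\
N&1&N_1(\iota,\iota',\kappa)\text{ for }(\iota,\iota',\kappa)\in\NN,\\
&&N_2(\iota,\iota')\text{ for $\iota,\iota'$ of distinct non-zero levels}\\
J&3&J_1(\iota,\iota',\kappa)\text{ for }(\iota,\iota',\kappa)\in\JJ,\\
&&J_2(\kappa,v)\text{ for }v\preceq|\kappa|\neq0\\
W_h\ (h\in\mathbb Z_5)&h&W_h(v)\text{ for }v\in\omega
\end{array}
\]
From the first seven sorts remove the points with $|\iota|=0$ and the points $M_*(\kappa)$ with $|\kappa|=0^+$. Put them into new sorts $A^\circ,C^\circ,B^\circ,H^\circ,K^\circ,M^\circ,N^\circ$ of the same heights. These seven sorts form the \concept{lock}. Let $Y$ be the set of the other points in the table.

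The arrows on these points are as follows. A letter stands for a separate arrow for each pair of sorts that it connects. For example, there is an arrow $\ar l$ from $A$ to $N$ and another from $A^\circ$ to $N^\circ$.
\begin{align*}
\ar l&:A(\iota)\to N_1(\iota,\iota',\kappa),\ N_2(\iota,\iota')&
\ar r&:N_1(\iota,\iota',\kappa),\ N_2(\iota,\iota')\to B(\iota')\\
\ar k&:N_1(\iota,\iota',\kappa)\to B(\kappa)&
\ar m&:A(\iota)\to C(\iota)\\
\ar a&:K(\iota',\kappa)\to N_1(\iota,\iota',\kappa)&
\ar b&:H(\iota,\sigma\kappa)\to K(\iota,\kappa)\\
\ar c&:K(\iota,\kappa)\to C(\iota)&
\ar d&:C(\iota)\to B(\iota)\\
\ar e&:M_\delta(\iota,\kappa)\to N_1(\iota,\iota',\kappa)&
\ar e&:M_*(\kappa)\to N_1(\iota,\iota',\kappa)\\
\ar f&:H(\sigma^\delta\iota,\sigma\kappa)\to M_\delta(\iota,\kappa)&
\ar f&:H(\iota,\kappa)\to M_*(\kappa)\\
\ar j_1&:B(\iota)\to J_1(\iota,\iota',\kappa)&
\ar j_2&:B(\iota')\to J_1(\iota,\iota',\kappa)\\
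\ar j_3&:B(\kappa)\to J_1(\iota,\iota',\kappa)&
\ar j_3&:B(\kappa)\to J_2(\kappa,v)\\
\ar j_4&:J_1(\iota,\iota',\kappa)\to W_4(|\iota|)&
\ar j_4&:J_2(\kappa,v)\to W_4(v)\\
\ar s&:W_h(v)\to W_{h+1}(v+1)&
\ar p&:W_h(v+1)\to W_{h+1}(v)\\
\ar n&:W_4(|\iota|)\to A(\iota)\text{ for }|\iota|\neq0.
\end{align*}
Besides the sorts, the predicates are $M_0,M_1,M_*,N_1,N_2,J_1,J_2$, with separate copies of the first four in the lock, together with $W_h^0=\{W_h(0)\}$ and $B^1=\{B(\kappa):|\kappa|=0^+\}$.

For a set $x$ of points, write $xa$ for its image under the arrow $a$, write $x\breve a$ for its preimage, and write $xP$ for its intersection with the predicate $P$. Words are read from left to right. We use Boolean notation, and $D$ denotes the set of all points. The following hold in every frame, and the first line holds in the lock as well.
\begin{equation}\label{facts}
\begin{gathered}
M\leq M_0+M_1+M_*,\quad N_1\leq D\ar a\cdot D\ba k,\quad K\leq D\ar b,\\
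N\leq N_1+N_2,\quad N^\circ\leq N_1^\circ,\quad N^\circ\ar k\leq B^1,\quad A\leq D\ba d\ba m,\\
J\leq J_1+J_2,\quad J_1\leq D\ar j_1\cdot D\ar j_2,\\
W_h^0\neq0,\quad W_h\leq D\ba s,\quad W_{h+1}\leq W_h\ar p,\quad W_3\ar s\leq D\ba n.
\end{gathered}
\end{equation}

We also need infinitely many facts about levels. Introduce names for the following subsets of $Y$:
\begin{gather*}
\top=Y,\quad\bot=\emptyset,\quad T_v=\{W_h(v):h\in\mathbb Z_5\},\quad
\overline T_v=\{W_h(w):h\in\mathbb Z_5,\ w\neq v\},\\
A_v=\{A(\iota):|\iota|=v\neq0\},\quad O_v=\{B(\iota):|\iota|\neq0,v\},\\
L_v=\{B(\iota):0\prec|\iota|\prec v\}.
\end{gather*}
These sets satisfy the following inclusions, which we call \concept{clauses}.
\begin{enumerate}
\item[(Q1)] $\top W_h^0\leq T_0$, \ $T_v\ar s\leq T_{v+1}$, \ $T_v\ar n\leq A_v$.
\item[(Q2)] $\overline T_0W_h^0\leq\bot$, \ $\overline T_{v+1}\ar p\leq\overline T_v$.
\item[(Q3)] $A_t\ar lN_2\ar r\leq O_t$.
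\item[(Q4)] $O_t\ar j_1\ar j_4\leq\overline T_t$, \ $O_t\ar j_2\ar j_4\leq\overline T_t$, \ $L_t\ar j_3J_2\ar j_4\leq\overline T_t$.
\item[(Q5)] If $t^+\prec s$, then each of $\top B^1$, $L_t$, $A_t\ar m\ar d$, $A_t\ar l\ar k$, $A_t\ar lN_1\ar r$ is $\leq L_s$.
\end{enumerate}
We now enlarge the frame so that all the clauses will follow from finitely many equations.

List the names effectively as $Q_0=\top$, $Q_1=\bot$, $Q_2,\dots$. Each clause has the form $Q_n\varphi\leq Q_m$, where $\varphi$ is a word in the arrows and predicates of $Y$. By Minsky's theorem that counter machines are universal~\cite{Min}, we can effectively find a non-deterministic machine of the following kind. It has $k$ counters. Each instruction changes the state and increments a counter, decrements a positive counter, checks that a counter is zero, or prints a letter. Let $\ee_j$ be the $j$th unit vector. There is a state $\mu_0$ such that a run from $(\mu_0,n\ee_1)$ to its next visit to $\mu_0$ always ends in some $(\mu_0,m\ee_1)$, having printed a word $\varphi$ for which $Q_n\varphi\leq Q_m$ is a clause. Every clause arises from such a run. (The machine guesses a clause, verifies it, and prints its word.)

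Add the points $(\xi,\cc)\in Y\times\omega^k$. The sort of $(\xi,\cc)$ is given by the sort of $\xi$ and the residue of $\sum_jc_j$ modulo $5$. Its height is the height of $\xi$ minus $(1+\sum_jc_j)$. Add the arrows
\[
\theta_j:(\xi,\cc+\ee_j)\to(\xi,\cc),\qquad \ar o:(\xi,\mathbf0)\to\xi,\qquad
\hat a:(\xi,\cc)\to(\zeta,\cc)\ \text{ if }a:\xi\to\zeta .
\]
Add the predicates $\hat P=P\times\omega^k$ for each predicate $P$ of $Y$, and $Z_j=\{(\xi,\cc):c_j=0\}$. For each state $\mu$, add the predicate $X_\mu$ consisting of those $(\xi,\cc)$ for which some run from $(\mu_0,\mathbf0)$ to $(\mu,\cc)$ prints a word $\varphi$ with $\xi\in Y\varphi$. The new arrows and predicates are cut up according to sorts, and their symbols denote the sums of the pieces. This completes the definition of $Z(I)$.

Put $x[\cc]=x\theta_1^{c_1}\cdots\theta_k^{c_k}\ar o$ and $q_n=X_{\mu_0}[n\ee_1]$. Cutting a run at its visits to $\mu_0$ shows that
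\begin{equation}\label{least}
q_n\text{ is contained in the set named by }Q_n .
\end{equation}
An instruction leading from $\mu$ to $\mu'$ yields, according to its kind, one of the inclusions
\begin{equation}\label{instr}
\begin{gathered}
X_\mu\leq X_{\mu'}\theta_j,\qquad X_\mu\theta_j\leq X_{\mu'},\qquad X_\mu Z_j\leq X_{\mu'},\\
X_\mu\hat a\leq X_{\mu'},\qquad X_\mu\hat P\leq X_{\mu'}.
\end{gathered}
\end{equation}
We also have
\begin{equation}\label{reg}
P\ba o\leq\hat P,\quad \hat P\breve\theta_j\leq\hat P,\quad D\ba o\leq Z_j,\quad
Z_j\breve\theta_i\leq Z_j\ (i\neq j),\quad Y\leq q_0,\quad q_1=0 .
\end{equation}

\begin{definition}
The \concept{active paths} are the composable pairs of arrows that occur in the list
\[
\ar{lr},\quad \ar j_3\ar j_4,\quad \ar{ba}\sqsubseteq\ar{fe},\quad \ar{ar}\sqsubseteq\ar{cd},\quad
\ar oa\sqsubseteq\hat a\ar o,\quad \theta_j\hat a\sqsubseteq\hat a\theta_j,\quad
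\theta_i\theta_j\sqsubseteq\theta_j\theta_i ,
\]
where $a$ ranges over the arrows of $Y$. We extend $\sqsubseteq$ to a reflexive and transitive relation on active paths. The two paths $\ar{lr}$ and the path $\ar j_3\ar j_4$ are \concept{total}. The relation defined in $Z(I)$ by an arrow or path $\pi$ is $R_\pi$.
\end{definition}

Note that a total path is the only active path from its source sort to its target sort.

\begin{lemma}\label{frame}
\begin{enumerate}
\item[(i)] If $\pi\sqsubseteq\pi'$ then $R_\pi\subseteq R_{\pi'}$. If $\pi$ is a total path from $S$ to $S'$ then $R_\pi=S\times S'$.
\item[(ii)] A morphism $I'\to I$ induces a surjection $Z(I')\to Z(I)$ that preserves arrows, and under which each predicate of $Z(I')$ is the preimage of the same predicate of $Z(I)$. Every pair in an arrow can be lifted with a prescribed preimage of either end.
\end{enumerate}
\end{lemma}

\begin{proof}
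(i) A path $\ar{ba}$ leads from $H(\iota',\sigma\kappa)$ to $N_1(\iota,\iota',\kappa)$. If $\kappa$ is fixed, we can go through $M_*(\kappa)$ instead. Otherwise $\iota'=\sigma^\delta\iota$ for some $\delta$, and we can go through $M_\delta(\iota,\kappa)$. The other inclusions are immediate. Totality follows from the last sentences of (T1) and (T2) and the definitions of $N_2$ and $J_2$.

(ii) Apply the morphism to all arguments of a point that come from the tower. The lifting properties of morphisms take care of the arrows that meet $N_1$ or $J_1$. For the other arrows, surjectivity and preservation of $\sigma$ suffice. It follows that $Y\varphi$ in $Z(I')$ is the preimage of $Y\varphi$ in $Z(I)$, which proves the claim about $X_\mu$. The claim about the other predicates is clear.
\end{proof}

\section{\bf An atom structure from a frame}

Let $\beta$ be the part of the lock outside $M_*^\circ$. Let $\rho$ be the sum $\ar l+\ar f+\ba b+\ba c+\ba d+\ba e$, formed from the arrows of the lock. Write $z\lto y$ when the pair $(z,y)$ belongs to $\rho$, or is labeled by a summand of $\rho$. The steps of $\rho$ form two routes to $M^\circ$:
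\[
A^\circ\lto N^\circ\lto M^\circ,\qquad B^\circ\lto C^\circ\lto K^\circ\lto H^\circ\lto M^\circ .
\]
Our algebra contains three copies of the frame, arranged in a circle. The lock of each copy will protect the next copy from being split.

\begin{definition}\label{alg}
$\F(I)$ is the complex algebra of the following atom structure. There are three \concept{blocks}, indexed by $\mathbb Z_3$. Each block has one \concept{hub} sort, and one \concept{rim} sort for every sort of $Z(I)$. Every atom leads from a sort to a sort. From each sort $S$ to itself there are an identity atom $1'_S$ and two self-converse \concept{blanks}, marked $0$ and $1$. The other atoms come in converse pairs, and we list one from each pair.
\begin{enumerate}
\item[(i)] From the hub sort to a rim sort $S$ of the same block there is a \concept{spoke} $\xi$ for each point $\xi\in S$. For each set $X$ of arrows there are also two blanks marked $X$, one \concept{open} and one \concept{closed}.
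\item[(ii)] From a rim sort $S$ of height $h$ to a rim sort $S'$ of height $h+2$ in the same block there are blanks called \concept{chords}. One is marked $\infty$. One is marked $\pi$, for each active path $\pi$ from $S$ to $S'$. One is marked $0$, unless there is a total path from $S$ to $S'$.
\item[(iii)] Between any other two distinct rim sorts of a block there are the arrows connecting them, and one blank.
\item[(iv)] From the hub sort of block $i$ to each sort of block $i+1$ there are one blank and some \concept{pointers}. Namely, regard each arrow and each predicate of block $i+1$ as a set $X$ of atoms from a sort $S$ to a sort $S'$, a predicate being a set of spokes. For each such $X$ there is a pointer $\tau_X$ to $S$ and a pointer $\tau'_X$ to $S'$.
\item[(v)] From each sort of block $i+1$ to each rim sort of block $i$ there are a \concept{link} and two blanks, marked $0$ and $1$.
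\end{enumerate}
The cycles involving identity atoms are the ones required by the identity law. A triangle labeled by diversity atoms with matching sorts is a cycle iff it obeys the rules below. In them, $u$ is a hub vertex, $y,y',z$ are rim vertices of the same block, and $t,t'$ are vertices of the next block. We say that $u$ \concept{carries} $y$ if $(u,y)$ is a spoke or an open blank.
\begin{enumerate}
\item[(C1)] Let $(u,y),(u,y')$ be spokes $\xi,\xi'$. If $(y,y')$ is an arrow $\pi$, or a chord marked by a path $\pi$, then $(\xi,\xi')\in R_\pi$. Moreover, $(y,y')$ is not marked $\infty$.
\item[(C2)] If $(y,z),(z,y')$ are arrows $a,b$ and $ab$ is active, then $(y,y')$ is marked either $\infty$ or by some $\pi\sqsubseteq ab$.
\item[(C3)] Let $(u,y)$ be a spoke and $(u,z)$ a blank marked $X$. If $(y,z)$ is an arrow $a$, then $a\in X$. If $(z,y)$ is an arrow $b$, then no $ab$ with $a\in X$ is active.
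\item[(C4)] If $u$ points to $t$ and $t$ is linked to $y$, then $u$ carries $y$.
\item[(C5)] Let $(t,y)$ be a blank. If $u$ points to $t$ and $(u,y)$ is a spoke in $\beta$, then its mark is $0$. If $t$ is linked to $z$ and $z\lto y$, then its mark is $1$.
\item[(C6)] Let $t,t'$ have the same sort. If $(u,t),(u,t')$ are the same pointer, then $(t,t')$ is marked $0$. If $t,t'$ are both linked to $y$, then $(t,t')$ is marked $1$.
\item[(C7)] If $(u,t),(u,t')$ are $\tau_X,\tau'_X$, then the label of $(t,t')$ is not in $X$.
\end{enumerate}
\end{definition}

We do not check the associative law directly. Where it is needed, it follows from Theorem~\ref{member}. Any two sorts are joined by an atom, so $\F(I)$ is simple whenever it is a relation algebra.

\begin{lemma}\label{embed}
A morphism $I'\to I$ induces an embedding of $\F(I)$ into $\F(I')$.
\end{lemma}

\begin{proof}
Map the spokes of $\F(I')$ and their converses as in Lemma~\ref{frame}(ii), and leave the other atoms unchanged. This map is onto and preserves cycles. Rules (C2)--(C7) refer to a spoke only through the predicates containing it. Rule (C1) refers to a single arrow or path, which can be lifted from either end. So every cycle of $\F(I)$ can be lifted with a prescribed preimage of any one side. Therefore taking preimages is an embedding.
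\end{proof}

\begin{theorem}\label{member}
Assume $\prec$ is a well-order and $I$ is a $t$-tower.
\begin{enumerate}
\item[(i)] If $t=0$, then $\F(I)\in\RRA$.
\item[(ii)] Let $t\neq0$, and let $\W$ be a variety of relation algebras that contains the algebras of all $t'$-towers with $t'\prec t$. Then $\F(I)$ embeds in the completion of a countable, simple, atomic member of $\W$ that is generated by its atoms.
\item[(iii)] $\F(I)\in\V_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{rep} in the Appendix.

For (ii), apply Lemmas~\ref{cover} and~\ref{embed}. The algebra $\F(\widetilde I)$ contains a copy of $\F(I)$ and a directed family of subalgebras belonging to $\W$. An atom of $\F(\widetilde I)$ involves only finitely many points of $\widetilde I$, so it lies in one of these subalgebras. Hence the subalgebra generated by the atoms belongs to $\W$. Its completion is the complex algebra of its atom structure, which is $\F(\widetilde I)$.

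Part (iii) follows by induction on $t$.
\end{proof}

\section{\bf Atoms that cannot be split}

We now define the system $\Sigma_s$. Each block has a variable $1'_S$ for each of its sorts, a variable for each of its arrows and predicates, and two variables $g_0,g_1$. For each pointer $\tau$ from its hub sort, it also has variables $\tau$ and $\lambda_\tau$.

Within a block, $D$ is the sum of the predicates. A rim sort $S$ used as an element means the predicate $S$, and $\beta,\rho,Y$ are the evident sums. For $x\leq D$ and an arrow $a$, put
\[
xa=(x\rp a)\cdot D,\qquad x\breve a=(x\rp\breve a)\cdot D .
\]
By (C1), these operations agree in $\F(I)$ with image and preimage in $Z(I)$. In any relation algebra, \eqref{mod} gives
\begin{equation}\label{conj}
xa\cdot y\leq(x\cdot y\breve a)a\qquad(x,y\leq D),
\end{equation}
and likewise with $a$ and $\breve a$ exchanged. In particular, $xa\cdot y=0$ iff $x\cdot y\breve a=0$.

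From now on each name $Q_n$ stands for the term $q_n$, except that the terms for $A_v$ and $L_v$ are multiplied by $A$ and $B$ respectively. Put
\[
E_\varepsilon(x)=x\ar l\ba eM_\varepsilon\ba f\ar b\ar c\ar d,\qquad
\Phi(x,y)=(x\ar j_1\cdot y\ar j_2)\ba j_3 .
\]
The term $E_\varepsilon$ has one version inside the lock and one outside it.

\begin{definition}
For $0^+\prec s$, the finite system $\Sigma_s$ consists of the following conditions for all three blocks.
\begin{enumerate}
\item[(D1)] The elements $1'_S$ are pairwise disjoint and $\leq1'$, and $1'_S\rp1\rp1'_S\not\leq1'$. An arrow, predicate or pointer that leads from $S$ to $S'$ is $\leq1'_S\rp1\rp1'_{S'}$. Each predicate is below its sort.
\item[(D2)] $\breve\tau\rp\tau\rp\breve\tau\rp\tau=1'_S\rp1\rp1'_S$ for each pointer $\tau$ to $S$.
\item[(D3)] $X=(1'_S\rp1\rp1'_{S'})-(\breve\tau_X\rp\tau'_X)$ for each arrow or predicate $X$ from $S$ to $S'$.
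\item[(D4)] If $cd$ is active, then $(D\rp c)\cdot(D\rp\breve d)\leq D$. If $ab\sqsubseteq cd$, then $(a\rp b)\cdot(\breve D\rp D)\leq c\rp d$. If $cd$ is total from $S$ to $S'$, then $\breve S\rp S'\leq c\rp d$.
\item[(D5)] The conditions \eqref{facts}, \eqref{instr} and \eqref{reg}.
\item[(D6)] $\tau\leq(A^\circ\rp\breve\lambda_\tau)\cdot(B^\circ\rp\breve\lambda_\tau)$ and $(\breve\tau\rp\tau)\cdot(\lambda_4\rp\breve\lambda_4)\leq1'$, where $\lambda_0=\lambda_\tau$ and $\lambda_{j+1}=\lambda_j+(\breve\tau\rp\beta)\cdot(\lambda_j\rp\rho)$.
\item[(G1)] $L_s\leq g_0+g_1\leq B$.
\item[(G2)] $g_\delta\ba k\ba eM_*\ba f\cdot g_\delta\ba k\ba a\ba b=0$, both inside and outside the lock.
\item[(G3)] $E_\varepsilon(g_\delta\ba d\ba m)\cdot g_{\delta+\varepsilon+1}=0$, outside the lock.
\item[(G4)] $\Phi(g_\delta,g_\varepsilon)\cdot g_{\delta+\varepsilon+1}=0$.
\end{enumerate}
\end{definition}

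\begin{lemma}\label{solution}
If $\prec$ is a well-order, $0^+\prec s$, and $I$ is an $s$-tower, then $\Sigma_s$ has a solution in $\F(I)$.
\end{lemma}

\begin{proof}
Let $\lambda_\tau$ be the sum of the links from the target sort of $\tau$, let $g_\delta=\{B(v_\delta):0\prec v\preceq s\}$, and give the other variables their obvious values. Then (D1) and (D5) are clear. The element $\breve\tau\rp\tau$ contains the blank marked $0$, and no rule restricts a triangle of blanks, so (D2) holds. Rule (C7) gives (D3).

The first part of (D4) follows from (C3). By (C1) and (C2), an atom below $(a\rp b)\cdot(\breve D\rp D)$ is a chord marked by some $\pi\sqsubseteq ab\sqsubseteq cd$, so it is below $c\rp d$. If $cd$ is total, the only atom below $\breve S\rp S'$ is the chord marked $cd$.

Any triangle consisting of a pointer, a link and a spoke as in (C4) is a cycle, which gives the first part of (D6). Rule (C5) gives $\lambda_4=\lambda_\tau$, and then (C6) gives the second part.

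Condition (G1) follows from \eqref{least}. The two factors in (G2) consist of points $H(\iota,v_\delta)$ and $H(\iota,v_{\delta+1})$ respectively. For (G3), note that $E_\varepsilon$ takes $A(\iota)$ only to $B(\sigma^\varepsilon\iota)$. Condition (G4) is part (ii) of the definition of an $s$-tower.
\end{proof}

For the rest of this section, fix a solution of $\Sigma_s$ in an arbitrary simple relation algebra.

\begin{lemma}\label{compute}
In each block, for $x\leq D$:
\begin{enumerate}
\item[(i)] if $ab\sqsubseteq cd$, then $xab\leq xcd$ and $x\breve b\breve a\leq x\breve d\breve c$,
\item[(ii)] if $cd$ is total from $S$ to $S'$ and $x\leq S$, then $(x\rp1)\cdot S'\leq xcd$,
\item[(iii)] all the clauses {\rm(Q1)--(Q5)} hold,
\item[(iv)] if $t\neq0$, then $A_t\neq0$ and $W_4\not\leq\overline T_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For active $cd$, \eqref{mod} and (D4) give
\[
(x\rp c\rp d)\cdot D\leq\Bigl(\bigl((x\rp c)\cdot(D\rp\breve d)\bigr)\rp d\Bigr)\cdot D\leq xcd .
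\]
Now (i) follows from $xab\leq x\rp\bigl((a\rp b)\cdot(\breve x\rp D)\bigr)\leq x\rp c\rp d$ and \eqref{conj}. Part (ii) follows from $(x\rp1)\cdot S'\leq x\rp\breve x\rp S'\leq x\rp c\rp d$.

By (i), we have $(x\theta_j)[\cc]=x[\cc+\ee_j]$ and $x[\cc]a\leq(x\hat a)[\cc]$. By \eqref{reg} and \eqref{conj}, we have $x[\cc]P\leq(x\hat P)[\cc]$, and $x[\cc]\leq(xZ_j)[\cc]$ if $c_j=0$. Together with \eqref{instr}, these laws show by induction that $X_\mu[\cc]\varphi\leq X_{\mu'}[\cc']$ whenever some run from $(\mu,\cc)$ to $(\mu',\cc')$ prints $\varphi$. So $q_n\varphi\leq q_m$ for every clause. The additional factors $A$ and $B$ do no harm, by (D1). This proves (iii).

By (Q1), \eqref{facts} and induction on $v$, we have $T_v\cdot W_h\neq0$ for all $h$. Hence $0\neq T_{t-1}W_3\ar s\ar n\leq A_t$. By (Q2), no $W_h$ is below $\overline T_0$. Also, $W_h\leq\overline T_{v+1}$ implies $W_{h+1}\leq W_h\ar p\leq\overline T_v$. So no $W_h$ is below any $\overline T_v$.
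\end{proof}

The next lemma is the algebraic form of the remark following the definition of towers. The coloring excludes the route through $M_*$.

\begin{lemma}\label{route}
If $x\leq A$ and $x\ar l\ar k\leq g_0+g_1$, then $x\ar lN_1\ar r\leq E_0(x)+E_1(x)$. The same holds in the lock, for $x\leq A^\circ$.
\end{lemma}

\begin{proof}
By \eqref{facts} and \eqref{conj}, $x\ar lN_1\leq x\ar l\ar k\ba k\leq g_0\ba k+g_1\ba k$. So it suffices to bound $y\ar r$, where $y=x\ar lN_1\cdot g_\delta\ba k$. Since $\ar{ba}\sqsubseteq\ar{fe}$, we have $y\ba a\ba b\leq y\ba e\ba f$. By (G2) this improves to
\[
y\ba a\ba b\leq y\ba eM_0\ba f+y\ba eM_1\ba f .
\]
By \eqref{facts} and \eqref{conj} again, $y\leq y\ba a\ar a$ and $y\ba a\leq y\ba a\ba b\ar b$. Since $\ar{ar}\sqsubseteq\ar{cd}$, we conclude that
\[
y\ar r\leq y\ba a\ar a\ar r\leq y\ba a\ar c\ar d\leq y\ba a\ba b\ar b\ar c\ar d\leq E_0(x)+E_1(x).\qedhere
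\]
\end{proof}

\begin{theorem}\label{lock}
In a solution of $\Sigma_s$ in a simple relation algebra, every $1'_S$ and every pointer is an atom. Such an algebra is not representable.
\end{theorem}

\begin{proof}
Let $\tau$ be a pointer, and work in the block of its source. We first show that
\begin{equation}\label{source}
(x\rp1)\cdot\tau\leq x\quad\text{ for all }x\leq\tau .
\end{equation}
Suppose that $x'=\bigl((x\rp1)\cdot\tau\bigr)-x$ is not zero. Put $z=(x\rp\lambda_0)\cdot A^\circ$ and $z'=(x'\rp\lambda_0)\cdot B^\circ$. By (D6) and \eqref{mod}, $x\leq z\rp\breve\lambda_0$ and $x'\leq z'\rp\breve\lambda_0$. Hence $0\neq z'\leq x\rp1\leq z\rp1$, and so $z'\leq z\ar l\ar r$ by Lemma~\ref{compute}(ii). We have $z\ar l\leq N_1^\circ$ and $z\ar l\ar k\leq B^1\leq L_s\leq g_0+g_1$. Lemma~\ref{route} now gives $z'\leq E_0(z)+E_1(z)$. By \eqref{conj}, for some $\varepsilon$,
\begin{equation}\label{meet}
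z\ar l\ba eM^\circ_\varepsilon\cdot z'\ba d\ba c\ba b\ar fM^\circ_\varepsilon\neq0 .
\end{equation}
For any $y\leq\tau$, \eqref{mod} gives
\[
(y\rp\lambda_j\rp\rho)\cdot\beta\leq y\rp\bigl((\lambda_j\rp\rho)\cdot(\breve y\rp\beta)\bigr)\leq y\rp\lambda_{j+1}.
\]
Every step in either factor of \eqref{meet} is a step of $\rho$ that ends in $\beta$. So the two factors are below $x\rp\lambda_4$ and $x'\rp\lambda_4$ respectively. Therefore $(\breve x\rp x')\cdot(\lambda_4\rp\breve\lambda_4)\neq0$. By (D6), $(\breve x\rp x')\cdot1'\neq0$, which means $x\cdot x'\neq0$. This contradiction proves \eqref{source}.

Every sort $S$ is the target of a pointer $\tau$. Let $0\neq y\leq1'_S$. Applying \eqref{source} to $\tau\rp y$, we get
\[
\breve\tau\rp\tau\rp y\leq\bigl(\tau\cdot(\tau\rp y\rp1)\bigr)^{\smile}\rp1\leq y\rp\breve\tau\rp1\leq y\rp1 .
\]
Using this twice in (D2) gives $1'_S\rp1\rp y\leq y\rp1$. By simplicity $1'_S\rp1\leq y\rp1$, so $y=1'_S$. Thus every $1'_S$ is an atom.

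If $\tau$ has source $U$ and $0\neq x\leq\tau$, it follows that $x\rp1=1'_U\rp1\geq\tau$. Then $x=\tau$ by \eqref{source}.

Finally, a simple representable algebra embeds in the algebra of all relations on some set. That algebra is also simple, so $1'_S$ is an atom there and consists of a single pair. This contradicts (D1).
\end{proof}

\section{\bf The length of the chain}

Density need not survive the passage to a simple quotient. The following substitute, which adapts an argument from~\cite{AN}, is enough for us.

\begin{lemma}\label{dense}
Let $\W$ be a variety of relation algebras, $\psi$ a quantifier-free formula, and $p_1,\dots,p_n$ terms. Assume that $\psi$ has a solution in a simple member of $\W^+$ at which every $p_j$ is non-zero. Then $\psi$ has a solution in a simple relation algebra $\mathbf C$ with a subalgebra $\mathbf B\in\W$ that contains a non-zero element below the value of each $p_j$.
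\end{lemma}

\begin{proof}
Let $\chi$ be a characteristic term of $\psi\wedge\bigwedge_jp_j\neq0$. The equation $\chi=0$ fails in $\W^+$, so it fails under some assignment in the completion $\mathbf C_0$ of some $\mathbf B_0\in\W$. Let $e_0$ be the value of $\chi$. Then $e_0=1\rp e_0\rp1\leq1\rp p_j\rp1$, because these equations hold in all simple algebras.

Suppose $0\neq e_{j-1}=1\rp e_{j-1}\rp1\leq e_0$. Then $p_j\cdot e_{j-1}\neq0$. Choose a non-zero $b_j\in\mathbf B_0$ below this element, and put $e_j=1\rp b_j\rp1\leq e_{j-1}$.

Take a homomorphism from $\mathbf C_0$ onto a simple algebra $\mathbf C$ that sends $e_n$ to $1$. It sends $e_0$ to $1$, and it sends no $b_j$ to $0$. Let $\mathbf B$ be the image of $\mathbf B_0$.
\end{proof}

\begin{theorem}\label{descent}
Assume $0^+\prec t$ and $t^+\prec s$. If $\Sigma_s$ has a solution in a simple member of $\W^+$, then $\Sigma_t$ has a solution in a simple member of $\W$.
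\end{theorem}

\begin{proof}
In each block, $0\neq A_t\ar m\ar d\leq L_s\leq g_0+g_1$ by Lemma~\ref{compute} and \eqref{facts}. So $A_t\cdot g_\delta\ba d\ba m\neq0$ for some $\delta$, which may depend on the block. Apply Lemma~\ref{dense} to $\Sigma_s$, these three terms, and the terms
\[
\tau,\qquad\lambda_\tau\cdot(\breve\tau\rp A^\circ),\qquad\lambda_\tau\cdot(\breve\tau\rp B^\circ),
\]
which are non-zero by Theorem~\ref{lock} and (D6). We obtain $\mathbf B\subseteq\mathbf C$. The algebra $\mathbf B\in\W$ is simple, and we will solve $\Sigma_t$ in it.

By Theorem~\ref{lock} the pointers are atoms of $\mathbf C$, so they belong to $\mathbf B$. By (D2) and (D3), so do the elements $1'_S$, the arrows and the predicates. Keep all these values. Replace $\lambda_\tau$ by the sum $\lambda'_\tau\in\mathbf B$ of the two elements chosen below it. The atom $\tau$ meets both $A^\circ\rp\breve\lambda'_\tau$ and $B^\circ\rp\breve\lambda'_\tau$, so the first part of (D6) still holds. The second part persists when $\lambda_\tau$ is made smaller.

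Similarly, (G2)--(G4) persist when $g_0,g_1$ are made smaller. It remains to find, in each block, elements $g'_0\leq g_0$ and $g'_1\leq g_1$ of $\mathbf B$ with $L_t\leq g'_0+g'_1$.

We first recover the colors of level $t$. Let $x\in\mathbf B$ satisfy $0\neq x\leq A_t\cdot g_\delta\ba d\ba m$, and put
\[
y_{\delta+\varepsilon}=E_\varepsilon(x)\cdot L_s\in\mathbf B .
\]
Then $y_0\leq g_0$ and $y_1\leq g_1$ by (G1) and (G3). The identity element of the hub sort is an atom, so $B\leq x\rp1$. By Lemma~\ref{compute}(ii) and (Q3),
\[
B\leq x\ar l\ar r\leq x\ar lN_1\ar r+O_t .
\]
By (Q5), both $x\ar l\ar k$ and $x\ar lN_1\ar r$ are below $L_s$. So Lemma~\ref{route} gives
\begin{equation}\label{level}
B\leq y_0+y_1+O_t .
\end{equation}

Next we pass to the lower levels. Let $w=W_4-\overline T_t$, which is not zero. By Lemma~\ref{compute}(ii), every non-zero $z\leq B$ satisfies $w\leq z\ar j_3\ar j_4$, and therefore meets $w\ba j_4\ba j_3$. Hence $B\leq w\ba j_4\ba j_3$. By \eqref{conj},
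\[
L_t\leq\eta\ba j_3,\qquad\text{where }\eta=w\ba j_4\cdot L_t\ar j_3 .
\]
By (Q4), $\eta$ is disjoint from $J_2$, $O_t\ar j_1$ and $O_t\ar j_2$. So \eqref{facts} and \eqref{level} give $\eta\leq(y_0+y_1)\ar j_1\cdot(y_0+y_1)\ar j_2$. Consequently $L_t=g'_0+g'_1$, where
\[
g'_0=L_t\cdot\bigl(\Phi(y_0,y_0)+\Phi(y_1,y_1)\bigr),\qquad
g'_1=L_t\cdot\bigl(\Phi(y_0,y_1)+\Phi(y_1,y_0)\bigr).
\]
These elements belong to $\mathbf B$. Since $L_t\leq L_s\leq g_0+g_1$, condition (G4) gives $g'_0\leq g_0$ and $g'_1\leq g_1$.
\end{proof}

We use two classical results from recursion theory. By Spector~\cite{Spe}, the least fixed point of a monotone arithmetical operator on subsets of $\omega$ is $\Pi^1_1$, and it is the union of the stages below $\ck$. By Kleene's normal form~\cite[Ch.\,16]{Rog}, for every $\Sigma^1_1$ set $X\subseteq\omega$ there are uniformly recursive linear orders $\Lambda_n$ such that $n\in X$ iff $\Lambda_n$ is not a well-order.

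\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] For every $\alpha<\ck$, the variety $\V_\alpha$ contains a countable, simple, atomic algebra, generated by its atoms, whose completion is not in $\V_\alpha$.
\item[(ii)] $\V_{\ck}$ is closed under completions, so it equals $\V_\infty$.
\item[(iii)] The equational theory of $\V_\infty$ is $\Sigma^1_1$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Lambda$ be a recursive linear order. Adjoin a new least element and a new greatest element. Then replace each element $x$ by a sequence $(x,0)\prec(x,1)\prec\cdots$ of type $\omega$. After coding, this is an order of levels. Write $\Sigma^x$ for $\Sigma_{(x,0)}$ when $x$ is not the least element, and $\Sigma^\Lambda$ when $x$ is the greatest. The system $\Sigma^\Lambda$ can be computed from an index for $\Lambda$.

We claim that if $\Sigma^x$ has a solution in a simple member of $\V_\alpha$, then $\{y\in\Lambda:y<x\}$ is well-ordered with type less than $\alpha$. For $\alpha=0$ there is no such solution, by Theorem~\ref{lock}. At a limit ordinal, the equation saying that the characteristic term of $\Sigma^x$ is $0$ already fails at an earlier stage, and hence in a simple algebra of that stage. Now suppose there is a solution in a simple member of $\V_{\alpha+1}$. For every $y<x$ in $\Lambda$, Theorem~\ref{descent} gives a solution of $\Sigma^y$ in a simple member of $\V_\alpha$. So the predecessors of each such $y$ are well-ordered with type less than $\alpha$. Then the predecessors of $x$ are well-ordered with type at most $\alpha$. This proves the claim.

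For (i), let $\Lambda$ be a recursive well-order of type $\alpha$. By the claim and Lemma~\ref{solution}, there are a level $t$ and a $t$-tower $I$ with $\F(I)\notin\V_\alpha$. Choose $t$ as small as possible, and apply Theorem~\ref{member}(i),(ii) with $\W=\V_\alpha$.

For (ii), let $\Gamma(\mathcal E)$ be the set of equations that hold in the completions of all relation algebras satisfying a set $\mathcal E$ of equations. A relation algebra embeds in the completion of each of its dense subalgebras. So an equation belongs to $\Gamma(\mathcal E)$ iff it is a first-order consequence of the statements that the universe is a relation algebra, that a new predicate defines a dense subalgebra, and that $\mathcal E$ holds in this subalgebra. Thus $\Gamma$ is monotone and arithmetical.

Let $\mathcal E_\alpha$ be the equational theory of $\V_\alpha$. Then $\mathcal E_0$ is recursively enumerable, $\mathcal E_{\alpha+1}=\Gamma(\mathcal E_\alpha)$, and intersections are taken at limits. Hence the complements of the sets $\mathcal E_\alpha$ are obtained by iterating the monotone arithmetical operator $X\mapsto-(\mathcal E_0\cap\Gamma(-X))$, starting from $\emptyset$. Spector's theorem gives (ii), and shows that the equational theory of $\V_\infty$ is $\Sigma^1_1$.

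Finally, let $\chi_\Lambda$ be a characteristic term of $\Sigma^\Lambda$. If $\Lambda$ is not a well-order, then $\chi_\Lambda=0$ holds in $\V_\infty$, by the claim. If $\Lambda$ is a well-order, this equation fails in $\V_\infty$, by Lemma~\ref{solution} and Theorem~\ref{member}(iii). Kleene's normal form now gives (iii).
\end{proof}

\begin{cor}
\begin{enumerate}
\item[(i)] The variety generated by the completions of representable relation algebras is not closed under completions.
\item[(ii)] No $\Pi^1_1$ set of first-order sentences axiomatizes $\V_\infty$. So if a recursively axiomatizable variety of relation algebras contains $\RRA$ and is closed under completions, then it has a proper subvariety with the last two properties.
\item[(iii)] No $\V_\alpha$ is axiomatizable by Sahlqvist equations.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is Theorem~\ref{main}(i) with $\alpha=1$. The consequences of a $\Pi^1_1$ set of sentences form a $\Pi^1_1$ set, which gives (ii).

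Sahlqvist equations are preserved by completions of relation algebras~\cite{GV}. This gives (iii) for $\alpha<\ck$. It also shows that $\V_\infty$ and $\RRA$ satisfy the same Sahlqvist equations. These form a recursively enumerable set, so by (ii) they do not axiomatize $\V_\infty$.
\end{proof}

Our examples are infinite and not integral. We do not know how much of the chain can be separated by finite algebras.

\appendix

\section{\bf Representing the algebras of $0$-towers}

It remains to prove Theorem~\ref{member}(i).

\begin{theorem}\label{rep}
If $I$ is a $0$-tower, then $\F(I)$ is representable.
\end{theorem}

\begin{proof}
Replace the point $*$ of level $0$ by a copy of $\omega$ consisting of fixed points. Replace each triple $(*,*,\kappa)\in\NN$ by all $(n,n',\kappa)$ such that $n=n'$ or $\kappa$ is fixed. Since $I$ is a $0$-tower, the result is a tower $I'$ with a morphism onto $I$. We will lift the spokes of a representation to $Z'=Z(I')$.

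The \concept{value} of a point of $Z'$ in $\beta$ is its first argument, a natural number. We need three facts about $Z'$.
\begin{enumerate}
\item[(V1)] If $\xi\lto\zeta$, then $\xi\in\beta$. If also $\zeta\in\beta$, then $\xi$ and $\zeta$ have the same value.
\item[(V2)] If $ab$ is active and $(\xi,\zeta)\in R_{ab}$, then the middle point can be chosen so that either it is outside $\beta$, or it and $\xi$ are both in $\beta$ with the same value. Moreover, $b$ is not a summand of $\rho$.
\item[(V3)] Each permutation of the values is induced by an automorphism of $Z'$ over $Z(I)$ that fixes every point outside $\beta$.
\end{enumerate}
These are read off from the list of arrows. In (V2), only the five active paths in the lock matter. For $\ar{ar}$ use the middle point $N_1(n,n,\kappa)$. For the other four, any middle point will do.

A \concept{network} is a finite set whose ordered pairs are labeled by atoms of $\F(I)$, with identity atoms exactly on the diagonal, converse atoms on opposite pairs, and all triangles cycles. We also equip a network with a lift $y^u\in Z'$ of the label of each spoke $(u,y)$, and with a number $v_u(y)$ whenever $u$ carries $y$. These must satisfy the following conditions.
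\begin{enumerate}
\item[(I1)] Rule (C1) holds for the lifts, in $Z'$.
\item[(I2)] If $y^u\in\beta$, then $v_u(y)$ is its value.
\item[(I3)] If $v_u(y)=v_u(y')$ and $u$ points to $t$, then $t$ is linked to both or neither of $y,y'$.
\item[(I4)] If $z\lto y$, $u$ carries $z$, and $y^u\in\beta$, then $v_u(z)=v_u(y)$.
\end{enumerate}
When $(u,z)$ is a spoke, (I4) follows from (I1), (I2) and (V1).

Suppose the label of a pair, possibly diagonal, is below the product of two diversity atoms, and no vertex witnesses this. We show how to add a witness $x$. Call the members of the pair the \concept{parents} of $x$. Call the edges from $x$ to its parents, and the triangle they form, \concept{given}. Let $x$ belong to block $i$.

Steps 1--3 below \concept{add} some spokes and links at $x$. All remaining edges at $x$ are blanks, whose marks are \concept{chosen} as follows.
\begin{enumerate}
\item[(B1)] A blank from a hub $u$ to a rim vertex $z$ of its block is marked by the set of arrows that label pairs $(y,z)$ for which $(u,y)$ is a spoke. It is open iff $u$ points to a vertex linked to $z$.
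\item[(B2)] A chord is marked $\infty$ if no hub has spokes to both ends. Otherwise it is marked by the active path joining its ends in the network, if there is one. Failing that, it is marked by the total path between their sorts, or by $0$ if there is none.
\item[(B3)] A blank $(t,y)$ as in (C5) is marked $1$ iff $t$ is linked to some $z\lto y$.
\item[(B4)] A blank within a sort is marked $1$ iff its ends are linked to a common vertex of the preceding block.
\end{enumerate}
Each of (C1)--(C7) restricts one side of a triangle whose other two sides are not blank. Old and given triangles are cycles. So we need only check triangles that contain an added edge, and triangles whose restricted side is a chosen blank.

\medskip
{\bf Step 1: spokes.} If $x$ is a hub, lift its given spokes so that (I1) holds, using Lemma~\ref{frame}(ii). If it has given spokes to $y$ and $y'$, add a spoke to the middle vertex $z$ of every active path $ab$ from $y$ to $y'$. By (C1) and (C2), the chord $(y,y')$ is marked by some $\pi\sqsubseteq ab$. Hence $(y^x,y'^x)\in R_{ab}$, and we let $z^x$ be a middle point. The label of $(x,z)$ is the image of $z^x$. All these vertices $z$ have the same height, so (I1) imposes nothing between them.

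If $x$ is a rim vertex whose given edges form an active path from $y$ to $y'$, add a spoke $(u,x)$ for every hub $u$ with spokes to both $y$ and $y'$. A middle point $x^u$ exists for the same reason, and we choose it as in (V2).

If $x$ is a rim vertex with a given spoke $(u,x)$, lift it so that (I1) holds with respect to the other parent. Step 2 may adjust this lift by (V3).

We now have the following property.
\begin{enumerate}
\item[($*$)] A hub with spokes to both ends of an active path has a spoke to its middle.
\end{enumerate}
For old vertices this is (C3). If $x$ is the hub, the heights force the two ends to be its parents, so the spoke was added. If $x$ is the middle, the spoke was also added. If $x$ is an end, then the middle is a parent. In that case, either the spoke to $x$ was added, and the hub has spokes to both parents, or it was given, and (C3) applies to the given triangle and an old one.

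By ($*$), the marks in (B1) satisfy (C3). No instance of (C3) involves both an added spoke and an old or given blank. So (C3) holds.

A rim vertex $x$ that has a spoke has at most one incoming and at most one outgoing arrow. So the path in (B2) is unique when it is needed, and (C2) holds. By ($*$) and Lemma~\ref{frame}(i), the chosen chords satisfy (I1). Thus (I1) and (C1) hold.

\medskip
{\bf Step 2: numbers, and links from block $i+1$.} First let $x$ be a rim vertex. In some cases we choose an old rim vertex $x^*$ of block $i$ as a \concept{model} for $x$. Then $x$ is linked to the same vertices of block $i+1$ as $x^*$, and $v_u(x)=v_u(x^*)$ for every $u$ that carries $x$. If there is no model, we add no links, and each $v_u(x)$ is new, that is, not among the old numbers $v_u(y)$.
\begin{enumerate}
\item[(a)] The given edges form an active path from $y$ to $y'$. Put $x^*=y$.
\item[(b)] The parents are a hub $u$ and a rim vertex $y$ of block $i$, and $u$ carries both $x$ and $y$. Suppose first that $x^u$ and $y^u$ are both in $\beta$ and have different values. Then neither $x\lto y$ nor $y\lto x$, by (V1). Let $x^*$ be an old vertex for which $v_u(x^*)$ is the value of $x^u$. If there is none, use no model and let $v_u(x)$ be that value. In all other situations put $x^*=y$. If $x^u\in\beta$, use (V3) if necessary to give it the value $v_u(y)$.
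\item[(c)] The parents are a vertex $y$ with $x\lto y$ and a vertex $t$ of block $i+1$ that is linked to both $x$ and $y$. Put $x^*=y$.
\item[(d)] In every other case there is no model. The lifts of the given spokes are unconstrained, and we use (V3) to give new values to those in $\beta$.
\end{enumerate}
If there is a model, every hub that carries $x$ also carries $x^*$. For given and added edges this is part of the construction, and for chosen blanks it follows from (C4) in the old network. So the numbers $v_u(x)$ are defined, and (I2) and (I3) hold. Next we prove:
\begin{enumerate}
\item[($**$)] Let $x\lto y$. If $x$ has a model, or if some hub $u$ carries $x$ and has $y^u\in\beta$, then $y$ is the model of $x$.
\end{enumerate}
In case (a) this follows from the last sentence of (V2). In cases (b) and (c) it is clear. Suppose we are in case (d) and there is such a hub $u$. The edge $(u,x)$ is not given, or we would be in case (b). So it is an open blank chosen by (B1), and $u$ points to a parent $t$ that is linked to $x$. Apply (C5) to the old triangle $u,t,y$ and the given triangle $t,x,y$. It shows that $(t,y)$ is not a blank, so it is a link. Then we are in case (c), a contradiction.

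Property ($**$) gives (I4) when $x$ is the source of the step. When $x$ is its target, we are in case (a) or (b), where (I4) holds by construction. The added links satisfy (C5) by ($**$). They satisfy (C6) because they are copied from $x^*$. They satisfy (C4) by (B1), since no closed blank is given when there is a model.

Now let $x$ be a hub. If it has an open blank, then it has a given open blank or a given pointer, so it has at most one spoke $(x,y)$. If there is such a spoke and $y^x\in\beta$, let $v_x(z)$ be the value of $y^x$ for every $z\lto y$ such that $(x,z)$ is open. Let all other numbers that are not prescribed by (I2) be new and distinct. Then (I2) and (I4) hold.

For (I3), suppose $x$ points to $t$ and two vertices have the same number. They are among $y$ and the vertices $z$ just mentioned, and the given edges are the pointer and the spoke. By (B1), $t$ is linked to each such $z$. By (C5) for the triangles $t,z,y$ and $x,t,y$, it is also linked to $y$.

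\medskip
{\bf Step 3: links to block $i-1$.} Suppose the given edges are a pointer $\tau$ from $u$ to $x$ and a link from $x$ to a vertex $y$ of block $i-1$. Then $u$ carries $y$. Link $x$ to every $y'$ with $v_u(y')=v_u(y)$. This preserves (I3) and (C4).

The marks in (B4) satisfy (C6). Otherwise there would be an old vertex $t$ such that $(u,t)$ is labeled $\tau$ and $t$ is linked to one of these vertices $y'$. By (I3), $t$ would be linked to $y$, and would already be a witness.

In all other cases add nothing. Then $x$ does not have both a pointer from block $i-1$ and a link to that block, so it causes no violation of (I3), (C4) or (C6) in the role of $t$.

\medskip
Two checks remain. A mark chosen by (B3) could violate (C5) only if $u$ points to $t$, $y^u\in\beta$, and $t$ is linked to some $z\lto y$. But then (C4), (I4) and (I3) show that $(t,y)$ is a link and not a blank. Rule (C7) holds because all pointers at $x$ are given, and no spoke is added when $x$ has one. So we have extended the network.

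There are only countably many atoms. Starting from one vertex, we can therefore build a chain of networks in whose union every required witness exists. Every atom occurs in the union. Indeed, an atom $a$ with source $S$ satisfies $1'_S\leq a\rp\breve a$, and any two sorts are joined by an atom. Sending each set of atoms to the set of pairs labeled by its members gives a representation of $\F(I)$.
\end{proof}

\end{document}
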